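\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{\mathring{\mathbb{P}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kh}{{\widehat K}}
\newcommand{\mesh}{\mathcal{T}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mass-lumped simplicial elements of arbitrary degree]{Mass-lumped simplicial elements of arbitrary degree\\ by virtual bubble enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct conforming elements of every degree $k$ on triangles and tetrahedra with a diagonal and positive mass matrix, by adding virtual bubbles to the Lagrange element. For the wave equation, we prove that the leapfrog scheme is stable for time steps of order $h/k^2$ and that the spatial error is optimal in both $h$ and $k$. Bubble enrichment also yields nodal mass-lumped elements of every degree in every dimension, and edge elements of every degree with a diagonal mass matrix for Maxwell's equations.

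\medskip
\noindent\textbf{MSC Class:} 65M60, 65M12, 65M15, 65N30
\end{abstract}

\maketitle

\section{Introduction}

Acoustic, seismic and electromagnetic waves are usually simulated by high order methods in space and explicit schemes in time. With conforming finite elements, each time step requires solving a system with the mass matrix. The scheme is truly explicit only if this matrix can be \emph{lumped}, that is, replaced by a positive diagonal one without loss of accuracy.

On quadrilaterals and hexahedra, the Gauss--Lobatto rule does this for every degree and leads to the spectral element method~\cite{KT}. On simplices, which are easier to fit to a geometry, the analogous rules do not exist in general~\cite{Hel}. The established remedy is to add bubble functions and to search for a positive quadrature rule adapted to the enlarged space~\cite{FM,CJRT}. The search is carried out one degree at a time, by solving a polynomial system. It has produced triangles up to degree nine~\cite{CMV,Mul13,Cui,Liu,Mul22} and tetrahedra up to degree four~\cite{CMV,GMV}. For tetrahedral edge elements, second order schemes with block diagonal mass matrices are available~\cite{EJ,ER}. To our knowledge, the existence of mass-lumped simplicial elements of every degree has remained open.

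Explicit methods of arbitrary degree on simplicial meshes are obtained in other ways. We mention discontinuous Galerkin methods, the dual cell method~\cite{WKCS} and the nonsymmetric triangular pseudo-mass matrix of~\cite{AH}. One can also split each simplex into quadrilaterals or hexahedra. For large degree, this multiplies the number of unknowns by $6$ in two dimensions and by $24$ in three.

Our starting point comes from virtual elements~\cite{basic}, whose shape functions are defined through local boundary value problems. In their version of the MINI element~\cite{ABF} for the Stokes equation, Bertoluzza, Credali and Prada~\cite{BCP} enrich a space of degree $k$ with \emph{virtual bubbles}, namely functions with zero trace and with Laplacian of degree $k-1$. The moments up to order $k-1$ then become free degrees of freedom, and they are used to correct the moments of an interpolant in the proof of the inf-sup condition.

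We use the same enrichment to correct a lumped mass. We assign positive masses to the boundary degrees of freedom, and we let the bubbles absorb the resulting error in the moments. No quadrature rule has to be found. For every $k$, this gives a triangle and a tetrahedron with a diagonal mass matrix and, asymptotically, as many unknowns as the Lagrange element. Virtual bubbles have minimal energy for given moments, and this allows us to prove the time step bound $\dt\sim h/k^2$ of spectral elements, together with $hp$-optimal error estimates. The interior degrees of freedom of this element are not point values. We therefore also solve the problem in the nodal form of~\cite{GMV}, for every degree and dimension. Finally, we lump edge elements of every degree. We note that bubbles have been used before to make lowest order bases exactly orthogonal~\cite{DGH,Mat}.

After fixing the notation in Section~\ref{sec:not}, we state the wave equation in Section~\ref{sec:cont} and review nodal mass lumping in Section~\ref{sec:recall}. Section~\ref{sec:bub} deals with virtual bubbles and Section~\ref{sec:new} with the new element. Stability and convergence are proved in Sections~\ref{sec:stab} and~\ref{sec:err}. Nodal elements and edge elements are the subjects of Sections~\ref{sec:nodal} and~\ref{sec:max}, and Section~\ref{sec:concl} concludes.

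\section{Notation}\label{sec:not}

We write $(\cdot,\cdot)_D$ for the product of $L^2(D)$, and $\|\cdot\|_{s,D}$, $|\cdot|_{s,D}$ for the norm and seminorm of $H^s(D)$. The domain is omitted when it is clear. The space of polynomials of degree at most $n$ is $\PP_n(D)$, and $\Po_n(D)$ is the subspace of those vanishing on $\partial D$.

Let $\Omega\subset\RR^d$, $d=2,3$, be a bounded Lipschitz polytope, and let $\mesh$ be a conforming, shape regular simplicial mesh. The element diameters $h_K$ have maximum $h$ and minimum $h_{\min}$. We fix $k\ge1$ and set $\eps=h/k$. We denote by $\Pi$ the elementwise $L^2$ projection onto $\PP_{k-1}$, and by $W_k\subset H^1_0(\Omega)$ the Lagrange space of degree $k$. The positive constants $c,C$ may depend on $\Omega$, the shape regularity, the final time and the Sobolev index $s$, but \emph{not on $h$ or $k$}. We write $A\simeq B$ for $cA\le B\le CA$.

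On a shape regular simplex $D$, we use the standard inverse and trace inequalities~\cite{Sch,WH}
\begin{gather}
|q|_{1,D}\le Cn^2h_D^{-1}\|q\|_{0,D},\qquad
\|q\|_{0,\partial D}\le Cnh_D^{-1/2}\|q\|_{0,D}\qquad\forall q\in\PP_n(D),\ n\ge1,\label{eq:inv}\\
\|v\|_{0,\partial D}^2\le C\big(h_D^{-1}\|v\|_{0,D}^2+\|v\|_{0,D}|v|_{1,D}\big)\qquad\forall v\in H^1(D).\label{eq:trace}
\end{gather}
We also use the following estimates, valid for integers $1\le s\le k$; see~\cite{BS} and~\cite[Appendix~B]{MS}:
\begin{align}
\inf_{q\in\PP_{k-1}(K)}\big(\|w-q\|_{0,K}+\eps|w-q|_{1,K}\big)&\le C\eps^s\|w\|_{s,K}&&\forall w\in H^s(K),\label{eq:apploc}\\
\inf_{v\in W_k}|w-v|_{1,\Omega}&\le C\eps^s\|w\|_{s+1,\Omega}&&\forall w\in H^{s+1}(\Omega)\cap H^1_0(\Omega).\label{eq:appglob}
\end{align}

\section{The continuous problem}\label{sec:cont}

Our model is the wave equation $\ddot u-\Delta u=f$ in $\Omega\times(0,T)$ with homogeneous Dirichlet conditions. We set $a(u,v)=(\nabla u,\nabla v)_\Omega$.

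\begin{pb}\label{pb:wave}
Given $f$, $u(0)$ and $\dot u(0)$, find $u:[0,T]\to H^1_0(\Omega)$ such that
\[
(\ddot u,v)_\Omega+a(u,v)=(f,v)_\Omega\qquad\forall v\in H^1_0(\Omega).
\]
\end{pb}

\section{Mass-lumped finite elements: recall}\label{sec:recall}

Let $\Kh$ be the regular simplex with unit edges. Its vertices are $z_0,\dots,z_d$, its barycentric coordinates are $\lambda_0,\dots,\lambda_d$, and its facets are $F_j=\{\lambda_j=0\}$. Following~\cite{GMV}, a \emph{nodal mass-lumped element of degree $k$} consists of a polynomial space $U\supset\PP_k(\Kh)$, a finite set $X\subset\Kh$ and weights $(w_x)_{x\in X}$ such that:
\begin{enumerate}[(L1)]
\item the values on $X$ are unisolvent for $U$, and the values on $X\cap F_j$ determine the trace on $F_j$;
\item $U$, $X$ and the weights are invariant under the symmetries of $\Kh$;
\item all weights are positive;
\item $\sum_{x\in X}w_x\,q(x)v(x)=(q,v)_\Kh$ for all $q\in\PP_{k-2}(\Kh)$ and $v\in U$.
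\end{enumerate}
The rule in (L4) replaces the $L^2$ product, so that the mass matrix of the nodal basis is diagonal. Condition (L4) preserves the order of convergence~\cite{GMV}. It is nonlinear in the nodes, and it is hard to satisfy together with (L3) when $U$ is prescribed in advance.

\section{The space of virtual bubbles}\label{sec:bub}

In this section all functions are defined on $\Kh$. We fix $N\ge(d+2)k$. We allow $N=\infty$, with the convention $\PP_\infty=H^1$ and $\Po_\infty=H^1_0$. For $q\in\PP_{k-1}$, let $\mathfrak b_q\in\Po_N$ solve
\[
(\nabla\mathfrak b_q,\nabla w)=(q,w)\qquad\forall w\in\Po_N .
\]
The bubble space and the enriched space are
\[
\mathcal B=\{\mathfrak b_q:\ q\in\PP_{k-1}\},\qquad V(\Kh)=\PP_k+\mathcal B .
\]
For $N=\infty$, $\mathcal B$ is the space of virtual bubbles of degree $k+1$ in~\cite{BCP}. For finite $N$ it is a Galerkin approximation of that space, made of computable polynomials. None of our constants depends on $N$.

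Let $\PP_k(\partial\Kh)$ be the space of continuous functions on $\partial\Kh$ of degree at most $k$ on each facet. It is the trace space of $\PP_k$. We first adapt two familiar properties of virtual elements~\cite{basic,BrS}.

\begin{prop}\label{prop:uni}
The map $v\mapsto(v|_{\partial\Kh},\Pi v)$ is a bijection from $V(\Kh)$ onto $\PP_k(\partial\Kh)\times\PP_{k-1}$. Moreover, if $v\in V(\Kh)$ and $w\in\PP_N$ have the same trace and $\Pi w=\Pi v$, then $|v|_1\le|w|_1$.
\end{prop}

\begin{proof}
Let $\phi\in\Po_N$ with $\Pi\phi=0$. Then $(\nabla\mathfrak b_q,\nabla\phi)=0$, and $(\nabla r,\nabla\phi)=-(\Delta r,\phi)=0$ for $r\in\PP_k$. Hence $(\nabla v,\nabla\phi)=0$ for all $v\in V(\Kh)$. The choice $\phi=w-v$ gives the minimality, and the choice $w=0$ then gives the injectivity.

For the surjectivity, it is enough that $q\mapsto\Pi\mathfrak b_q$ be injective on $\PP_{k-1}$. If $\Pi\mathfrak b_q=0$, then $\mathfrak b_q=0$. Thus $q$ is orthogonal to $\lambda_0\cdots\lambda_d\,q\in\Po_N$, and $q=0$.
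\end{proof}

To build competitors $w$, we use the normalized Fej\'er kernel
\[
\chi_n(t)=\Big(\frac{\sin n\vartheta}{n\sin\vartheta}\Big)^2,\qquad t=\sin^2\vartheta,\quad 0\le\vartheta\le\pi/2 .
\]
It is a polynomial of degree $n-1$ in $t$, and
\begin{equation}\label{eq:fejer}
\chi_n(0)=1,\qquad0\le\chi_n(t)\le\min\{1,(n^2t)^{-1}\},\qquad1-\chi_n(t)\ge c\min\{1,n^2t\}\ \text{ if }n\ge2 .
\end{equation}
Only the last bound for $n^2t\le2$ needs a proof. In this case $n\vartheta<\pi$, so that $\sqrt{\chi_n}=\frac1n\sum_{j=0}^{n-1}\cos((n-1-2j)\vartheta)$. Since $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$, we get $1-\chi_n\ge1-\sqrt{\chi_n}\ge2(n^2-1)\vartheta^2/(3\pi^2)$.

The next estimate bounds the energy by the degrees of freedom, explicitly in $k$.

\begin{prop}\label{prop:inv}
For all $v\in V(\Kh)$,
\[
|v|_{1,\Kh}\le Ck^2\big(\|\Pi v\|_{0,\Kh}+k^{-1}\|v\|_{0,\partial\Kh}\big).
\]
\end{prop}

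\begin{proof}
Set $\chi=\chi_{k+1}$, which has degree $k$ and satisfies $\int_0^1\chi^2\le Ck^{-2}$.

We first lift the trace, one facet at a time. Let $w_{-1}=0$. For $j=0,\dots,d$, let $g_j=(v-w_{j-1})|_{F_j}$ and
\[
w_j=w_{j-1}+\chi(\lambda_j)\,G_j,\qquad G_j\big(tz_j+(1-t)y\big)=(1-t)^{(j+1)k}g_j(y),\quad y\in F_j .
\]
By induction, $g_j$ has degree at most $(j+1)k$. So $G_j$ is a polynomial of that degree, homogeneous in the $\lambda_i$ with $i\ne j$, and $w_j\in\PP_{(j+2)k}$. Also by induction, $g_j$ vanishes on $F_j\cap F_i$ for $i<j$. Hence $G_j$ vanishes on these $F_i$, and $w_j=v$ on $F_0\cup\dots\cup F_j$. Integrating in $(t,y)$ and using~\eqref{eq:inv}, we obtain
\[
\|\chi(\lambda_j)G_j\|_0\le Ck^{-1}\|g_j\|_{0,F_j}\le Ck^{-1}\|v\|_{0,\partial\Kh}+C\|w_{j-1}\|_0 .
\]
Therefore $w_d$ has the same trace as $v$, and $\|w_d\|_0\le Ck^{-1}\|v\|_{0,\partial\Kh}$.

We next correct the moments. Let $\beta=\prod_{j=0}^d(1-\chi(\lambda_j))\in\Po_{(d+1)k}$, so that $0\le\beta\le1$. For $q\in\PP_{k-1}$ and $0\le t\le1/2$, estimate~\eqref{eq:inv} on the simplex $\{\lambda_j\ge t\}$ gives $\|q\|^2_{0,\{\lambda_j=t\}}\le Ck^2\|q\|_0^2$. Thus, for a small $\delta>0$ independent of $k$, the set $\{\min_j\lambda_j\le\delta k^{-2}\}$ carries at most half of $\|q\|_0^2$. Outside this set, $\beta\ge c$ by~\eqref{eq:fejer}. It follows that $(\beta q,q)\ge c\|q\|_0^2$ on $\PP_{k-1}$. Hence there is $q\in\PP_{k-1}$ with
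\[
\Pi(\beta q)=\Pi(v-w_d),\qquad\|q\|_0\le C\big(\|\Pi v\|_0+\|w_d\|_0\big).
\]
The polynomial $w=w_d+\beta q\in\PP_{(d+2)k}$ has the same trace and moments as $v$. Proposition~\ref{prop:uni} and~\eqref{eq:inv} give $|v|_1\le|w|_1\le Ck^2\|w\|_0$, which is the claim.
\end{proof}

\section{The new $\PP_{k+b}$ mass-lumped element}\label{sec:new}

For $K\in\mesh$, let $V(K)$ be the affine image of $V(\Kh)$. By symmetry, it does not depend on the numbering of the vertices. The global space is
\[
V_k=\{v\in H^1_0(\Omega):\ v|_K\in V(K)\quad\forall K\in\mesh\}\supset W_k .
\]
It has the same unknowns as $W_k$ on the element boundaries, and $O(k^{d-1})$ additional unknowns inside each element.

\subsection{Boundary degrees of freedom}

We need a basis of $\PP_k(\partial\Kh)$ that is stable in $L^2$ uniformly in $k$. On triangles, such bases are due to Ainsworth and Jiang~\cite{AJ}. We use a variant of theirs and include a proof.

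Let $\eta(t)=(1-t)\chi_n(t)^2$ with $n=\lfloor k/4\rfloor+1$. Its degree $j_0$ is at most $\min\{k,k/2+1\}$, and~\eqref{eq:fejer} gives
\begin{equation}\label{eq:eta}
\eta(0)=1,\qquad\eta(1)=0,\qquad\int_0^1\eta^2\,dt\le Ck^{-2},\qquad\int_0^1t\,\eta^2\,dt\le Ck^{-4}.
\end{equation}
Let $\psi_l\in\Po_l(0,1)$, $2\le l\le k$, be orthonormal in $L^2(0,1)$. Each $\psi_l$ is even or odd about $1/2$. For $0\le l\le k$, let $\rho_l$ attain the minimum
\begin{equation}\label{eq:omega}
\omega_l=\min_{\rho\in\PP_{k-l},\ \rho(0)=1}\int_0^1\rho^2(1-t)^{2l+1}\,dt=\frac1{(k-l+1)(k+l+2)} .
\end{equation}
This value follows by expanding $\rho$ in the Jacobi polynomials of the weight: when they are normalized to $1$ at $t=0$, their squared norms are $1/(2j+2l+2)$. Notice that $\omega_l$ increases with $l$.

The basis $\{\varphi_i\}$ consists of the traces on $\partial\Kh$ of the following functions:
\begin{itemize}
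\item for each vertex $z_j$, the function $\eta(1-\lambda_j)$;
\item for each edge $[z_i,z_j]$, the polynomials $\psi_l(x)(1-t)^l\rho_l(t)$, $2\le l\le k$, where $t=1-\lambda_i-\lambda_j$ and $x=\lambda_i/(1-t)$;
\item for $d=3$ and each facet $F$, an orthonormal basis of $\Po_k(F)$, extended by zero to the other facets.
\end{itemize}
A function attached to a vertex, edge or facet $G$ vanishes on every subsimplex that does not contain $G$. Thus these functions form a basis, and the coefficient $\ell_i(v)$ of a function attached to $G$ depends only on $v|_G$. We set
\[
S(u,v)=\sum_i\|\varphi_i\|_{0,\partial\Kh}^2\,\ell_i(u)\,\ell_i(v).
\]
This form does not depend on the orientation of the edges or on the choice of the orthonormal bases. We make these choices once for each edge and facet of $\mesh$, so that neighboring elements share the functionals $\ell_i$.

\begin{prop}\label{prop:riesz}
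For all $g\in\PP_k(\partial\Kh)$, we have $S(g,g)\simeq\|g\|_{0,\partial\Kh}^2$.
\end{prop}

\begin{proof}
Fix a facet $D$ and write $g|_D=\sum_Gg_G$, grouping the basis functions by the subsimplex $G\subset D$ to which they are attached. There are at most seven groups, and each is orthogonal in $L^2(D)$. It is therefore enough to prove $\|g_G\|_{0,D}\le C\|g\|_{0,D}$ for $G\ne D$. The case $G=D$ then follows by subtraction.

At a vertex $z_j$, repeated use of~\eqref{eq:inv} gives $|g(z_j)|\le Ck^{d-1}\|g\|_{0,D}$, while~\eqref{eq:eta} gives $\|\eta(1-\lambda_j)\|_{0,D}\le Ck^{1-d}$. This proves the bound for the vertices, and settles the case $d=2$.

Let $d=3$, and let $u$ be $g|_D$ minus its vertex parts, so that $\|u\|_{0,D}\le C\|g\|_{0,D}$. Fix an edge $e$ of $D$ with its coordinates $(x,t)$, in which the area element is $2|D|(1-t)\,dx\,dt$. Expand the trace $\gamma=u|_e\in\Po_k(0,1)$ as
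\[
\gamma=\sum_{l=2}^kc_l\psi_l=\sum_{l=0}^ka_lL_l,
\]
where the $L_l$ are the orthonormal Legendre polynomials. We can write $u=\sum_lL_l(x)(1-t)^lq_l(t)$ with $q_l\in\PP_{k-l}$ and $q_l(0)=a_l$. By~\eqref{eq:omega},
\[
\|g_e\|_{0,D}^2=2|D|\sum_l\omega_lc_l^2,\qquad\|u\|_{0,D}^2\ge2|D|\sum_l\omega_la_l^2 .
\]
Summation by parts gives, with distances taken in $L^2(0,1)$,
\[
\sum_l\omega_lc_l^2=\omega_0\|\gamma\|_0^2+\sum_{j=0}^{k-1}(\omega_{j+1}-\omega_j)\dist(\gamma,\Po_j)^2 .
\]
The same identity holds for $\sum_l\omega_la_l^2$, with $\PP_j$ in place of $\Po_j$. The terms with $j<j_0$ contribute at most $\omega_{j_0}\|\gamma\|_0^2\le C\omega_0\|\gamma\|_0^2$. For $j\ge j_0$, let $\gamma_j$ be the $L^2$ projection of $\gamma$ onto $\PP_j$. Since $\gamma$ vanishes at the endpoints, \eqref{eq:inv} gives $|\gamma_j(0)|+|\gamma_j(1)|\le Ck\|\gamma-\gamma_j\|_0$. The polynomial
\[
\gamma_j(x)-\gamma_j(0)\eta(x)-\gamma_j(1)\eta(1-x)
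\]
belongs to $\Po_j$. By~\eqref{eq:eta}, we deduce $\dist(\gamma,\Po_j)\le C\dist(\gamma,\PP_j)$. Hence $\sum_l\omega_lc_l^2\le C\sum_l\omega_la_l^2$, and $\|g_e\|_{0,D}\le C\|g\|_{0,D}$.
\end{proof}

\subsection{Construction of a diagonal $m_h$}

We state the construction in general form, since we use it again for edge elements.

\begin{lem}\label{lem:lump}
Let $P\subset V$ be finite dimensional subspaces of an $L^2$ space, and let $\Pi$ be the orthogonal projection onto $P$. Let $\ell_i$ be functionals such that $v\mapsto((\ell_i(v))_i,\Pi v)$ is a bijection from $V$ onto $\RR^I\times P$. Let $S(u,v)=\sum_i\sigma_i\ell_i(u)\ell_i(v)$ with $\sigma_i>0$ be nonzero on $P$, and set
\begin{equation}\label{eq:tau}
\tau=\frac12\Big(\max_{0\ne q\in P}\frac{S(q,q)}{\|q\|_0^2}\Big)^{-1},\qquad\langle u,v\rangle=(u,v)-\tau S(u,v).
\end{equation}
Then $\langle\cdot,\cdot\rangle$ is an inner product on $P$. Let $(q_\alpha)$ be an orthonormal basis of $P$ for this product, and define
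\begin{equation}\label{eq:m}
\mu_\alpha(v)=\langle v,q_\alpha\rangle,\qquad m(u,v)=\tau\sum_i\sigma_i\,\ell_i(u)\ell_i(v)+\sum_\alpha\mu_\alpha(u)\mu_\alpha(v).
\end{equation}
The functionals $\ell_i,\mu_\alpha$ are unisolvent for $V$. For all $q\in P$ and $v\in V$, with $z=v-\Pi v$,
\begin{gather}
m(q,v)=(q,v),\label{eq:exact}\\
\|\Pi v\|_0^2+\tau S(z,z)\le m(v,v)\le\|\Pi v\|_0^2+2\tau S(z,z).\label{eq:two}
\end{gather}
\end{lem}

\begin{proof}
By the choice of $\tau$,
\begin{equation}\label{eq:half}
\tau S(q,q)\le\tfrac12\|q\|_0^2\le\langle q,q\rangle\qquad\forall q\in P,
\end{equation}
so $\langle\cdot,\cdot\rangle$ is positive definite on $P$. Once the $\ell_i(v)$ are known, the $\mu_\alpha(v)$ and the moments $(v,q_\alpha)$ determine each other. This gives the unisolvence.

For $q\in P$ we have $q=\sum_\alpha\mu_\alpha(q)q_\alpha$. Hence $m(q,v)=\tau S(q,v)+\langle q,v\rangle=(q,v)$, which is~\eqref{eq:exact}. In particular, $m(v,v)=\|\Pi v\|_0^2+m(z,z)$.

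Finally, let $r=\sum_\alpha\mu_\alpha(z)q_\alpha$, so that $m(z,z)=\tau S(z,z)+\langle r,r\rangle$. Since $z$ is orthogonal to $P$, we have $\langle r,r\rangle=\langle z,r\rangle=-\tau S(z,r)$. The Cauchy--Schwarz inequality and~\eqref{eq:half} give $\langle r,r\rangle\le\tau S(z,z)$, and~\eqref{eq:two} follows.
\end{proof}

By~\eqref{eq:two}, $m$ is a mass form of virtual element type~\cite{AABMR}: a polynomial part plus a stabilization. The point of~\eqref{eq:m} is that this particular stabilization makes it diagonal.

We apply the lemma with $V=V(\Kh)$, $P=\PP_{k-1}$ and the form $S$ above, as allowed by Proposition~\ref{prop:uni}. We transport $m$ affinely to $K$, multiply it by $|K|/|\Kh|$, and call the result $m_K$. On the broken space $\prod_KV(K)$ we set
\[
m_h=\sum_{K\in\mesh}m_K,\qquad\|v\|_h^2=m_h(v,v).
\]

\begin{thm}\label{thm:mass}
In the basis of $V_k$ dual to the functionals $\ell_i$ and $\mu_\alpha$, the matrix of $m_h$ is diagonal with positive entries. For all $q\in\PP_{k-1}(K)$ and $v\in V(K)$,
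\begin{equation}\label{eq:equiv}
m_K(q,v)=(q,v)_K,\qquad m_K(v,v)\simeq\|\Pi v\|_{0,K}^2+h_Kk^{-2}\|v\|_{0,\partial K}^2 .
\end{equation}
Moreover, for all $v\in\prod_KV(K)$,
\begin{equation}\label{eq:upper}
\|\Pi v\|_0^2\le\|v\|_h^2\le C\sum_{K\in\mesh}\big(\|v\|_{0,K}^2+\eps^2|v|_{1,K}^2\big).
\end{equation}
\end{thm}

\begin{proof}
The $\ell_i$ are shared by neighboring elements and determine the traces, while each $\mu_\alpha$ belongs to one element. So the first statement follows from~\eqref{eq:m}, and the identity in~\eqref{eq:equiv} from~\eqref{eq:exact}.

Proposition~\ref{prop:riesz} and~\eqref{eq:inv} give $\tau\ge ck^{-2}$. The polynomial $q=\chi_k(\lambda_0)\in\PP_{k-1}$ equals $1$ on $F_0$ and satisfies $\|q\|_0^2\le Ck^{-2}$, whence $\tau\le Ck^{-2}$. By~\eqref{eq:two} and scaling,
\[
m_K(v,v)\simeq\|\Pi v\|_{0,K}^2+h_Kk^{-2}\|v-\Pi v\|_{0,\partial K}^2 .
\]
Since $h_Kk^{-2}\|\Pi v\|_{0,\partial K}^2\le C\|\Pi v\|_{0,K}^2$, this is the equivalence in~\eqref{eq:equiv}. The lower bound in~\eqref{eq:upper} is contained in~\eqref{eq:two}. The upper bound follows from~\eqref{eq:equiv} and~\eqref{eq:trace}.
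\end{proof}

\begin{rem}
For $k=1$ on a triangle with vertices $z_j$, let $\bar v$ denote the mean value of $v$. The construction gives
\[
m_K(v,v)=\frac{|K|}6\sum_jv(z_j)^2+\frac{|K|}2\Big(2\bar v-\frac13\sum_jv(z_j)\Big)^2 .
\]
\end{rem}

\subsection{The discrete problem}

Let $t_n=n\dt$ and $\delta^2u^n=(u^{n+1}-2u^n+u^{n-1})/\dt^2$. For $w\in H^2(\Omega)\cap H^1_0(\Omega)$, define $Rw\in V_k$ by
\[
a(Rw,v)=-(\Pi\Delta w,v)_\Omega\qquad\forall v\in V_k .
\]

\begin{pb}\label{pb:disc}
Set $u_h^0=Ru(0)$ and $u_h^1=R\big(u(0)+\dt\,\dot u(0)+\frac12\dt^2\ddot u(0)\big)$, where $\ddot u(0)=f(0)+\Delta u(0)$. For $n\ge1$, find $u_h^{n+1}\in V_k$ such that
\[
m_h(\delta^2u_h^n,v)+a(u_h^n,v)=(\Pi f(t_n),v)_\Omega\qquad\forall v\in V_k .
\]
\end{pb}

By Theorem~\ref{thm:mass}, the time steps are fully explicit. The mass matrix and the load are computed from the degrees of freedom alone. The bubbles enter only through the reference integrals of the stiffness matrix, which are computed once, and exactly if $N$ is finite.

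\section{Stability}\label{sec:stab}

Define $A:V_k\to V_k$ by $m_h(Au,v)=a(u,v)$. It is self-adjoint and positive for $m_h$. If $\Lambda$ is its largest eigenvalue, the leapfrog scheme is stable for $\dt^2\Lambda<4$. The next result shows that the admissible time step is of order $h_{\min}/k^2$.

\begin{thm}\label{thm:cfl}
For every $k\ge1$, we have $\Lambda\le Ck^4h_{\min}^{-2}$. For $k\ge d+2$, we also have $\Lambda\ge ck^4h_{\min}^{-2}$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:inv}, scaling and~\eqref{eq:equiv} give $|v|_{1,K}^2\le Ck^4h_K^{-2}m_K(v,v)$. Summing over $K$ proves the upper bound.

For the lower bound, take $n=\lfloor(k-d)/2\rfloor$ and $v=\lambda_0\cdots\lambda_d\,\chi_n(\lambda_0)^2\in\Po_{k-1}(\Kh)$. By~\eqref{eq:fejer}, $\|v\|_0\le Ck^{-3}$. Since $\|\nabla v\|_{0,F_0}\ge c$, estimate~\eqref{eq:inv} gives $|v|_1\ge ck^{-1}$. We transport $v$ to a smallest element and extend it by zero. Then $v\in V_k$, $\|v\|_h=\|v\|_0$ and $|v|_1\ge ck^2h_{\min}^{-1}\|v\|_h$.
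\end{proof}

\begin{rem}
The test function belongs to $W_k$, so the same lower bound holds for the Lagrange method with the exact mass matrix. Lumping thus costs at most a constant factor in the time step.
\end{rem}

\section{Error analysis}\label{sec:err}

We begin with the projection $R$ and the consistency of $m_h$.

\begin{lem}\label{lem:R}
Let $1\le s\le k$ and $w\in H^{s+1}(\Omega)\cap H^1_0(\Omega)$. Then
\begin{equation}\label{eq:R1}
|w-Rw|_1+\|\Pi w-Rw\|_h\le C\eps^s\|w\|_{s+1}.
\end{equation}
If $\Omega$ is convex and $k\ge2$, then also
\begin{equation}\label{eq:R0}
\|w-Rw\|_0+\sup_{0\ne v\in V_k}\frac{m_h(\Pi w-Rw,v)}{|v|_1}\le C\eps^{s+1}\|w\|_{s+1}.
\end{equation}
\end{lem}

\begin{proof}
For $v\in V_k$, the definition of $R$ and~\eqref{eq:apploc} give
\begin{equation}\label{eq:gal}
|a(w-Rw,v)|=|(\Delta w-\Pi\Delta w,v-\Pi v)|\le C\eps^{s-1}\|w\|_{s+1}\|v-\Pi v\|_0 .
\end{equation}
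Since $\|v-\Pi v\|_0\le C\eps|v|_1$ and $W_k\subset V_k$, the bound on $|w-Rw|_1$ follows from~\eqref{eq:appglob}.

Next, let $v\in V_k$ and $y\in H^s(\Omega)$, and let $q$ be the piecewise polynomial approximation of $y$ in~\eqref{eq:apploc}. We split $v-\Pi y=(v-q)+\Pi(q-y)$ and apply~\eqref{eq:upper} to the first term and~\eqref{eq:equiv} to the second. This gives
\begin{equation}\label{eq:gen}
\|v-\Pi y\|_h\le C\big(\|v-y\|_0+\eps|v-y|_1+\eps^s\|y\|_s\big).
\end{equation}
With $v=Rw$, $y=w$ and the Poincar\'e inequality, this completes the proof of~\eqref{eq:R1}.

Now let $\Omega$ be convex and $k\ge2$. Let $z\in H^2(\Omega)\cap H^1_0(\Omega)$ solve $-\Delta z=w-Rw$, so that $\|z\|_2\le C\|w-Rw\|_0$. Choose $z_h\in W_k$ with $|z-z_h|_1\le C\eps\|z\|_2$. Then
\[
\|z_h-\Pi z_h\|_0\le C\eps|z-z_h|_1+\|z-\Pi z\|_0\le C\eps^2\|z\|_2 .
\]
By~\eqref{eq:R1} and~\eqref{eq:gal},
\[
\|w-Rw\|_0^2=a(w-Rw,z-z_h)+a(w-Rw,z_h)\le C\eps^{s+1}\|w\|_{s+1}\|z\|_2,
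\]
which bounds the first term in~\eqref{eq:R0}. For the second, the identity in~\eqref{eq:equiv} gives
\[
m_h(\Pi w-Rw,v)=m_h(\Pi w-Rw,v-\Pi v)+(w-Rw,\Pi v).
\]
Estimate~\eqref{eq:gen} with $y=v$ and $s=1$ gives $\|v-\Pi v\|_h\le C\eps|v|_1$. We conclude by~\eqref{eq:R1} and the bound on $\|w-Rw\|_0$.
\end{proof}

\begin{thm}\label{thm:err}
Let $1\le s\le k$, and assume that the solution of Problem~\ref{pb:wave} satisfies
\[
M=\|u\|_{C^3([0,T];H^{s+1}(\Omega))}+\|u\|_{C^4([0,T];L^2(\Omega))}<\infty .
\]
Let $\dt^2\Lambda\le3$, which holds whenever $\dt\le c\,h_{\min}/k^2$. Then the solution of Problem~\ref{pb:disc} satisfies, for all $t_n\le T$,
\[
|u(t_n)-u_h^n|_{1,\Omega}\le C\big((h/k)^s+\dt^2\big)M .
\]
If $\Omega$ is convex and $k\ge2$, we also have
\[
\|u(t_n)-u_h^n\|_{0,\Omega}\le C\big((h/k)^{s+1}+\dt^2\big)M .
\]
\end{thm}

\begin{proof}
Set $e^n=u_h^n-Ru(t_n)$. Then $e^0=0$. By Taylor's formula, \eqref{eq:upper} and the bound $|Rw|_1\le C\|w\|_2$, we have $|e^1|_1+\|e^1\|_h\le C\dt^3M$.

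The wave equation, the definition of $R$ and~\eqref{eq:equiv} give $(\Pi f,v)=m_h(\Pi\ddot u,v)+a(Ru,v)$. Hence $\delta^2e^n+Ae^n=r^n$, where $r^n\in V_k$ is defined by
\[
m_h(r^n,v)=m_h\big(\Pi(\ddot u(t_n)-\delta^2u(t_n)),v\big)+m_h\big((\Pi-R)\delta^2u(t_n),v\big)\qquad\forall v\in V_k .
\]
We have $\|\ddot u(t_n)-\delta^2u(t_n)\|_0\le C\dt^2M$. Since $\delta^2u(t_n)$ is an average of $\ddot u$, we also have $\|\delta^2u(t_n)\|_{s+1}\le M$. Lemma~\ref{lem:R} therefore gives
\[
\|r^n\|_h\le C(\eps^s+\dt^2)M,\qquad\|A^{-1/2}r^n\|_h=\sup_{0\ne v\in V_k}\frac{m_h(r^n,v)}{|v|_1}\le C(\eps^{s+1}+\dt^2)M,
\]
the second bound under the additional assumptions.

Let $B=I-\frac12\dt^2A$, and let $U_j$ be the Chebyshev polynomials of the second kind. The recurrence for $e^n$ is solved by
\[
e^n=U_{n-1}(B)e^1+\dt^2\sum_{j=1}^{n-1}U_{n-1-j}(B)r^j .
\]
If $\nu$ is an eigenvalue of $A$ and $x=1-\frac12\dt^2\nu$, then $1-x^2=\dt^2\nu(1-\frac14\dt^2\nu)\ge\frac14\dt^2\nu$. Thus $|U_j(x)|\le\min\{j+1,\,2/(\dt\sqrt\nu)\}$. Recalling that $|v|_1=\|A^{1/2}v\|_h$, we obtain
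\[
|e^n|_1\le n|e^1|_1+2\dt\sum_{j=1}^{n-1}\|r^j\|_h,\qquad\|e^n\|_h\le n\|e^1\|_h+2\dt\sum_{j=1}^{n-1}\|A^{-1/2}r^j\|_h .
\]
Moreover, $\|e^n\|_0\le\|e^n\|_h+C\eps|e^n|_1$ by~\eqref{eq:apploc} and~\eqref{eq:upper}. Since $n\dt\le T$, both estimates follow from Lemma~\ref{lem:R} and the triangle inequality.
\end{proof}

\section{Nodal elements of arbitrary degree}\label{sec:nodal}

We return to conditions (L1)--(L4). We reverse the usual order: the quadrature rule is chosen first, and the bubbles are then adapted to it by prescribing their moments. In this section the dimension is arbitrary.

\begin{thm}\label{thm:nodal}
For every $d\ge2$ and $k\ge1$, there is a nodal mass-lumped element of degree $k$. Its boundary nodes and traces are those of the Lagrange element, it has at most $(d+1)!\,(2k+1)^d$ interior nodes, and \textup{(L4)} holds for all $q\in\PP_k(\Kh)$.
\end{thm}

\begin{proof}
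The conical product Gauss rule~\cite{Str} with $(2k+1)^d$ nodes has interior nodes and positive weights, and it is exact on $\PP_{4k}$. Averaging it over the symmetries of $\Kh$, we get an invariant rule with nodes $Y$ and weights $\kappa_y>0$. Let $Z$ be the set of Lagrange nodes of degree $k$ on $\partial\Kh$. Define $r\in\PP_{2k}$ by
\[
(r,q)=\sum_{z\in Z}q(z)\qquad\forall q\in\PP_{2k}.
\]
By uniqueness, $r$ is invariant. Set $X=Y\cup Z$, with weights
\[
w_z=\delta\quad(z\in Z),\qquad w_y=\kappa_y\big(1-\delta r(y)\big)\quad(y\in Y).
\]
They are invariant, and positive for small $\delta>0$. The rule is exact on $\PP_{2k}$, because $\sum_y\kappa_yr(y)q(y)=(r,q)$ for $q\in\PP_{2k}$. In particular, the restriction of $\PP_k$ to $X$ is injective. Let $\mathcal R$ be the orthogonal complement of $\PP_k|_X$ in $\RR^X$ for the weighted product.

Let $L=d+1+k+2\#Y$. We claim that the values on $Y$ and the moments against $\PP_k$ can be prescribed independently in $\Po_L$. Indeed, suppose that $\sum_yc_y\phi(y)+(q,\phi)=0$ for all $\phi\in\Po_L$, with $q\in\PP_k$. Testing with $\lambda_0\cdots\lambda_d\,q\prod_{y\in Y}|x-y|^2$ gives $q=0$. Testing with $\lambda_0\cdots\lambda_d\prod_{y'\ne y}|x-y'|^2$ then gives $c_y=0$.

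Consequently, for each $\mathbf v\in\mathcal R$ there is $\phi\in\PP_L$ such that
\[
\phi|_{\partial\Kh}\in\PP_k(\partial\Kh),\qquad\phi|_X=\mathbf v,\qquad(\phi,q)=0\quad\forall q\in\PP_k .
\]
To find it, take any element of $\PP_k$ with the required values on $Z$ and add a suitable element of $\Po_L$. Let $\phi_{\mathbf v}$ be the solution of minimal $L^2$ norm. The map $\mathbf v\mapsto\phi_{\mathbf v}$ is linear and commutes with the symmetries. We set
\[
U=\PP_k\oplus\{\phi_{\mathbf v}:\ \mathbf v\in\mathcal R\}.
\]
Restriction to $X$ maps $U$ bijectively onto $\PP_k|_X\oplus\mathcal R=\RR^X$, and all traces have degree at most $k$. So (L1)--(L3) hold. Finally, let $q\in\PP_k$. The identity in (L4) holds for $v\in\PP_k$ by exactness, and for $v=\phi_{\mathbf v}$ because both sides vanish.
\end{proof}

\begin{rem}
Theorem~\ref{thm:nodal} is an existence result. Its elements have many more unknowns than those of Section~\ref{sec:new}, and we do not track their time step in $k$. The space $U$ is adapted to the nodes, as (L1)--(L4) permit. The theorem says nothing about the narrower family of~\cite{CJRT}, in which $U$ must contain all bubbles up to some degree.
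\end{rem}

\section{Edge elements for Maxwell's equations}\label{sec:max}

In this section $d=3$, and the constants may depend on $k$. Let $\mathcal N_k(K)=\PP_{k-1}^3+x\times\PP_{k-1}^3$ be the N\'ed\'elec space, and let $\mathring{\mathcal N}_k(K)$ be its subspace with zero tangential trace. We recall from~\cite{Ned,Monk} that the tangential traces of $\mathcal N_k(K)$ are parametrized by edge and face moments $\ell_i$, which are invariant under the covariant Piola map. We also recall that the moments against $\PP_{k-3}^3$ are unisolvent for $\mathring{\mathcal N}_k(K)$. We set
\[
\mathbf V(K)=\mathcal N_k(K)+\mathring{\mathcal N}_{k+2}(K),\qquad\mathbf V_k=\{v\in H_0(\curl;\Omega):\ v|_K\in\mathbf V(K)\quad\forall K\in\mesh\}.
\]
Then the functionals $\ell_i$ of $\mathcal N_k(K)$ and the moments against $\PP_{k-1}^3$ are unisolvent for $\mathbf V(K)$. We apply Lemma~\ref{lem:lump} on each element, with $P=\PP_{k-1}^3$ and $\sigma_i=1$, and we call $m_h$ the sum of the resulting forms. For $k=1$, there are one unknown per edge and three per tetrahedron.

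Let $Q$ be the $H(\curl)$-orthogonal projection onto $\mathbf V_k$, and set
\[
D_h(w)=\|w-Qw\|_{H(\curl)}+\|w-\Pi w\|_0 .
\]

\begin{thm}\label{thm:max}
In the basis of $\mathbf V_k$ dual to the $\ell_i$ and $\mu_\alpha$, the matrix of $m_h$ is diagonal and positive, and $\|\curl v\|_0^2\le Ch_{\min}^{-2}m_h(v,v)$. Let $E\in C^2([0,T];H_0(\curl;\Omega))$ solve $\ddot E+\curl\curl E=J$. Let $E_h:[0,T]\to\mathbf V_k$ solve
\[
m_h(\ddot E_h,v)+(\curl E_h,\curl v)=(J,v)\qquad\forall v\in\mathbf V_k,
\]
with $E_h(0)=QE(0)$ and $\dot E_h(0)=Q\dot E(0)$. Then
\[
\max_{[0,T]}\big(\|E-E_h\|_{H(\curl)}+\|\dot E-\dot E_h\|_0\big)\le C\max_{[0,T]}\big(D_h(E)+D_h(\dot E)+D_h(\ddot E)\big).
\]
The right hand side is $O(h^k)$ if $E$ and $\curl E$ belong to $C^2([0,T];H^k(\Omega)^3)$.
\end{thm}

\begin{proof}
The matrix is diagonal and positive by~\eqref{eq:m}. The Piola map $v\mapsto\widehat v$ preserves the $\ell_i$, commutes with $\Pi$, and satisfies $\|v\|_{0,K}^2\simeq h_K\|\widehat v\|_{0,\Kh}^2$. Hence $\tau\simeq h_K$ in~\eqref{eq:tau}. By~\eqref{eq:two} and the equivalence of norms on $\mathbf V(\Kh)$, we get $m_h(v,v)\simeq\|v\|_0^2$ on $\prod_K\mathbf V(K)$. The bound on $\curl v$ follows from~\eqref{eq:inv}.

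Set $e=E_h-QE$. By~\eqref{eq:exact} and the definition of $Q$, for all $v\in\mathbf V_k$,
\[
m_h(\ddot e,v)+(\curl e,\curl v)=(\ddot E-\Pi\ddot E,v)+m_h(\Pi\ddot E-Q\ddot E,v)-(E-QE,v).
\]
The right hand side is at most $C(D_h(\ddot E)+D_h(E))\,m_h(v,v)^{1/2}$. We take $v=\dot e$ and use $e(0)=\dot e(0)=0$, which gives
\[
\|\dot e(t)\|_0+\|\curl e(t)\|_0\le C\int_0^t\big(D_h(\ddot E)+D_h(E)\big)\,dt' .
\]
A further integration in time bounds $\|e\|_0$, and the triangle inequality gives the estimate. The rate follows since $\mathbf V_k$ contains the N\'ed\'elec space, whose interpolation error in $H(\curl)$ is at most $Ch^k(\|w\|_k+\|\curl w\|_k)$~\cite[Theorem~5.41]{Monk}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that mass lumping on simplices is possible for every polynomial degree. Once the moments up to order $k-1$ are made free by virtual bubbles, any sufficiently small positive masses on the element boundary can be completed to a diagonal product that is exact against $\PP_{k-1}$. On triangles and tetrahedra, we obtained a conforming explicit method with time step of order $h/k^2$ and $hp$-optimal errors. We also proved that nodal mass-lumped elements exist in every degree and dimension, and we constructed edge elements of every degree with a diagonal mass matrix.

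The results are theoretical. We have not measured the constants in the time step, and we do not claim an advantage over the optimized low degree elements of~\cite{GMV,Mul22}. The dependence on $k$ for edge elements is also left open.

\end{document}
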